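\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\sK}{\mathscr K}
\newcommand{\sT}{\mathscr T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\wY}{\widetilde Y}
\newcommand{\wE}{\widetilde E}
\newcommand{\wA}{\widetilde A}
\newcommand{\Pep}{\Psi_{\mathrm{ep}}^{-\infty}}
\newcommand{\Pres}{\dot\Psi_{\mathrm{ep}}^{-\infty}}
\newcommand{\Pper}{\Psi_{\Z}^{-\infty}}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{End-periodic smoothing groups via Toeplitz matrices}
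\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Taylor's theorem that the end-periodic smoothing group is weakly homotopy equivalent, by evaluation of the indicial family, to the smoothing group of a closed manifold. We identify end-periodic smoothing operators with Toeplitz matrices, and then deform the shift to the identity along a straight line. The argument produces an explicit homotopy inverse, and shows that the based group is contractible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the smoothing algebra introduced by Taylor \cite{Tay} for the end-periodic index theory of \cite{MRS}. The setting is a manifold
\[
M=Z\cup W_0\cup W_1\cup\cdots,
\]
where $Z$ is compact and the $W_j$ are consecutive fundamental segments in an infinite cyclic cover of a closed manifold $Y$. An element $A$ of the algebra $\Pep(M;E)$ is a smoothing operator that is periodic along the end, up to a rapidly decreasing error. Its periodic part descends to a smoothing operator $A_0$ on $Y$, the value at $\theta=0$ of the indicial family. On invertible perturbations of the identity this gives a homomorphism
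\[
\varepsilon:G_{\mathrm{ep}}^{-\infty}(M;E)\to G^{-\infty}(Y;E_Y),\qquad I+A\mapsto I+A_0 .
\]
The main result of Taylor's paper \cite[Theorem 5.7]{Tay} is that $\varepsilon$ is a weak homotopy equivalence. The proof there adapts the treatment of cusp operators in \cite{MR}. It uses Fredholm theory to fiber the group over a component of a twisted loop group, and Bott periodicity to find the homotopy groups of base and fiber. It then computes the connecting maps from a trace defect formula and a transgression identity.

We prove directly that $\varepsilon$ is a homotopy equivalence (Theorem \ref{thm:main}) with contractible kernel (Corollary \ref{cor:based}). There are two steps.

\medskip
\noindent\emph{The Toeplitz model.} Cutting a section into its restrictions to the $W_j$ destroys smoothness. In \S\ref{sec:model} we cut instead with orthogonal projections that preserve smoothness. This turns $\Pep(M;E)$ into the algebra of series
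\[
x=\sum_{i,j\ge0}b_{ij}S^iS^{*j},
\]
where $S$ is the unilateral shift and $(b_{ij})$ is a rapidly decreasing family of smoothing operators on $Y$. The map $\varepsilon$ becomes the substitution $S=1$.

\medskip
\noindent\emph{The homotopy.} We would like to substitute $(1-t)S+t$ for $S$. This is not multiplicative, since $(1-t)S+t$ is not an isometry for $0<t<1$. It is, however, the corner entry of an isometry $V_t$ in which just one other entry depends on $t$. In \S\ref{sec:homotopy} we substitute $V_t$ and divide by the part of the result that is independent of $t$.

\medskip
\noindent\emph{Earlier work.} The projections in the first step are those of Coifman-Meyer \cite{CM} and Auscher-Weiss-Wickerhauser \cite{AWW}, extended to manifolds in \cite{BDK}. Wickerhauser \cite{Wic} used them to split a smooth function on $\mathbb R$ into smooth periodic functions, and Lemma \ref{lem:cover} is the analogue for a cyclic cover. The second step is a variant of Cuntz's proof of Bott periodicity \cite{Cun84}, whose smooth version is in \cite{Cun97,Cun05}. Its conclusion is known: Lakos \cite[Statement 1.3]{Lak} proves that the pointed stable Toeplitz group is contractible. What we add is the identification of the end-periodic algebra with a Toeplitz algebra, and a form of Cuntz's homotopy that needs only one path of isometries, whose powers can be written down.

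Both steps are proved in full. We take only definitions from \cite{Tay}, and the only substantial outside facts behind the homotopy equivalence are elliptic regularity and Weyl's law on compact manifolds. Bott periodicity enters afterwards, to name the homotopy groups of $G^{-\infty}(Y;E_Y)$.

\section{The Toeplitz model}\label{sec:model}

\subsection{End-periodic operators}

We use the definitions of \cite[\S2]{Tay}. Let $p:\wY\to Y$ be an infinite cyclic cover of a closed connected Riemannian manifold, with deck generator $T$. Let $f:\wY\to\mathbb R$ be smooth, with $f\circ T=f+1$ and with $0$ a regular value. Put $X_j=f^{-1}(j)$ and $W_j=f^{-1}[j,j+1]$. The manifold $M$ is the union of $f^{-1}[0,\infty)$ and a compact manifold $Z$ with boundary $X_0$. Along the end, the metric of $M$ is lifted from $Y$, and the Hermitian bundle $E\to M$ agrees, as a bundle with connection, with $\wE=p^*E_Y$. The rank of $E$ is positive.

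Fix smooth functions $\rho\ge0$ and $\chi$ on $M$, with $\chi$ supported in the end, such that $\rho=f$ and $\chi=1$ outside a compact set. We write $K_A$ for the Schwartz kernel of $A$, and $\fg=\Psi^{-\infty}(Y;E_Y)$ for the algebra of operators with smooth kernel on $Y$.

\begin{definition}[The smoothing algebras]
The Fr\'echet space $\Pper(\wY;\wE)$ consists of the operators $\wA$ on $\wY$ that commute with $T$ and have a smooth kernel with finite seminorms
\[
\sup_{x,y}\,(1+|f(x)-f(y)|)^k\,|\nabla^nK_{\wA}(x,y)|,\qquad k,n\ge0 .
\]
The Fr\'echet space $\Pres(M;E)$ consists of the operators $R$ on $M$ that have a smooth kernel with finite seminorms
\[
\sup_{x,y}\,(1+\rho(x)+\rho(y))^k\,|\nabla^nK_R(x,y)|,\qquad k,n\ge0 .
\]
Finally, $\Pep(M;E)$ is the space of sums $A=\chi\wA\chi+R$, with the direct sum topology.
\end{definition}

The sum is direct because $K_{\wA}(x,y)=\lim_{k\to\infty}K_A(T^kx,T^ky)$. All these operators are bounded on $L^2$ by Schur's test. The indicial family of $A$ at $\theta=0$ is the operator $A_0\in\fg$ with kernel $K_{A_0}(p(x),p(y))=\sum_kK_{\wA}(x,T^ky)$. Equivalently,
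\begin{equation}\label{eq:A0}
p^*A_0=\wA\,p^*\quad\text{on }C^\infty(Y;E_Y).
\end{equation}

For a Fr\'echet algebra $B$, let $G(B)$ be the group of elements $1+b$, $b\in B$, having an inverse of the same form. It carries the topology induced from $B$. The groups to be compared are
\[
\mathcal E=G_{\mathrm{ep}}^{-\infty}(M;E):=G(\Pep(M;E)),\qquad
\mathcal G=G^{-\infty}(Y;E_Y):=G(\fg).
\]

\subsection{Toeplitz algebras}

By an \emph{m-algebra} we mean a Fr\'echet algebra $B$ whose topology is given by increasing submultiplicative norms $\|\cdot\|_n$. Inversion in $G(B)$ is then continuous. Indeed, the identity $g^{-1}-h^{-1}=g^{-1}(h-g)h^{-1}$ gives, in each norm,
\[
\|g^{-1}-h^{-1}\|\le\bigl(\|g^{-1}-h^{-1}\|+\|h^{-1}\|\bigr)\,\|g-h\|\,\|h^{-1}\| .
\]
Let $\N=\{0,1,\dots\}$, and let $\mathcal S(\Z;B)$ be the space of rapidly decreasing sequences in $B$. Let $\sK(B)$ be the m-algebra of rapidly decreasing $\N\times\N$ matrices over $B$, with norms
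\begin{equation}\label{eq:norms}
\sum_{i,j}(1+i+j)^n\|b_{ij}\|_n .
\end{equation}
We write $e_{ij}$ for the matrix units, and $S=\sum_je_{j+1,j}$ for the shift.

For example, take a nonnegative self-adjoint operator $\Delta$ of Laplace type on $E_Y$. By Weyl's law its eigenvalues satisfy
\begin{equation}\label{eq:weyl}
1+\lambda_m\asymp(1+m)^{2/\dim Y},\qquad m\in\N,
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. By elliptic regularity the norms $\|(1+\Delta)^ku\|_{L^2}$ define the $C^\infty$ topology. Hence expansion in eigensections is a unitary map $L^2(Y;E_Y)\to\ell^2(\N)$ that identifies $C^\infty(Y;E_Y)$ with the rapidly decreasing sequences. Expanding kernels in both variables gives an isomorphism of Fr\'echet algebras
\begin{equation}\label{eq:g}
\fg\cong\sK(\CC).
\end{equation}
In particular $\fg$ is an m-algebra.

\begin{definition}[Smooth Toeplitz algebra]
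For an m-algebra $B$, let $\sT(B)$ be the space of $\N\times\N$ matrices $x$ of the form
\[
x_{ij}=a_{i-j}+y_{ij},\qquad a\in\mathcal S(\Z;B),\quad y\in\sK(B),
\]
with the topology of $\mathcal S(\Z;B)\oplus\sK(B)$. Put $\ev(x)=\sum_ma_m\in B$.
\end{definition}

The following description is standard, cf.\ \cite{Cun97}. Its short proof is in Appendix \ref{app}.

\begin{lemma}[Monomial expansion]\label{lem:monomial}
The formula $x=\sum_{i,j}b_{ij}S^iS^{*j}$ identifies the Fr\'echet space $\sT(B)$ with the space of rapidly decreasing families $(b_{ij})$ in $B$. With the matrix product and the norms \eqref{eq:norms} of $(b_{ij})$, it is an m-algebra in which $\sK(B)$ is a closed ideal. The map $\ev$ is a continuous homomorphism, and $\ev(x)=\sum_{i,j}b_{ij}$.
\end{lemma}

\subsection{Smooth cutting}

The rest of this section proves the following statement.

\begin{prop}[Toeplitz model]\label{prop:model}
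There is an isomorphism of Fr\'echet algebras $\Phi:\Pep(M;E)\to\sT(\fg)$ such that $\ev\Phi(A)=A_0$.
\end{prop}

We need two lemmas, which split $L^2(\wY;\wE)$ and $L^2(M;E)$ into copies of $L^2(Y;E_Y)$. Choose a collar $[-1,1]_\tau\times X_0$ of $X_0$ inside $\{|f|<1/3\}$, with $\tau$ of the same sign as $f$. Over it, identify $\wE$ with the pullback of $\wE|_{X_0}$ so that the $L^2$ inner product has product form. (Take a unitary identification and absorb the square root of the volume density.) The reflection $(ru)(\tau,x)=u(-\tau,x)$ is then a unitary involution on sections over the collar.

Choose smooth real functions $c(\tau)$ and $s(\tau)$ with
\[
c^2+s^2=1,\qquad s(\tau)=c(-\tau),\qquad c(\tau)=1\ \text{ for }\tau\ge\tfrac12 .
\]
Extend them to $\wY$ as constants on either side of the collar. Translating by $T^j$ gives disjoint collars of all the $X_j$. Let $\widetilde N_j$ be the union of $W_j$ with the collars of $X_j$ and $X_{j+1}$.

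Call a bounded operator $F$ from $L^2(Y;E_Y)$ to $L^2(\wY;\wE)$ or $L^2(M;E)$ \emph{regular over} a compact domain $N$ if its range consists of sections supported in $N$, and both $F$ and $F^*$ act continuously on smooth sections. In that case $F^*u$ depends only on $u|_N$.

\begin{lemma}[Cutting the cover]\label{lem:cover}
There are operators $J_j=T^jJ_0$, $j\in\Z$, regular over $\widetilde N_j$, such that
\[
J_i^*J_j=\delta_{ij}I,\qquad \sum_jJ_jJ_j^*=I,\qquad \sum_jJ_j=p^* .
\]
Here $T$ acts on sections by pushforward, and the sums are locally finite.
\end{lemma}

\begin{proof}
Put $Q_0=c^2+cs\,r$. Since $cs$ is even and supported in the interior of the collar, $Q_0$ is self-adjoint and preserves smoothness. Moreover
\[
Q_0^2=c^4+c^2s^2+cs(c^2+s^2)r=Q_0 .
\]
The projection $Q_j=T^jQ_0T^{-j}$ is zero to the left of the collar of $X_j$, and is the identity to the right of it. The collars are disjoint, so $Q_iQ_j=Q_{\max(i,j)}$. Hence the operators $P_j=Q_j-Q_{j+1}$ are mutually orthogonal projections with sum $I$, and $P_ju$ is supported in $\widetilde N_j$.

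Set $J_j=P_jp^*$. Then $J_j=T^jJ_0$ and $\sum_jJ_j=p^*$. The adjoint is $J_j^*=p_*P_j$, where $p_*$ is summation over the fibers of $p$, so $J_j$ is regular over $\widetilde N_j$. On compactly supported sections $p^*p_*=\sum_kT^k$. Thus $p^*p_*J_j=\sum_kJ_{j+k}=p^*$, which means that $p_*J_j=I$. Therefore
\begin{align*}
J_i^*J_j&=p_*P_iP_jp^*=\delta_{ij}I,\\
J_jJ_j^*&=\sum_kP_jT^kP_j=\sum_kP_jP_{j+k}T^k=P_j.\qedhere
\end{align*}
\end{proof}

On $M$, put $N_j=\widetilde N_j$ for $j\ge1$, and let $N_0$ be the union of $M_0=Z\cup W_0$ with the collar of $X_1$.

\begin{lemma}[Cutting the manifold]\label{lem:manifold}
There are operators $U_j:L^2(Y;E_Y)\to L^2(M;E)$, $j\in\N$, regular over $N_j$, such that
\[
U_i^*U_j=\delta_{ij}I,\qquad\sum_jU_jU_j^*=I,\qquad U_j=J_j\ \text{ for }j\ge1 .
\]
\end{lemma}

\begin{proof}
Translate $c,s,r$ to the collar of $X_1$ and regard them on $M$, so that $s=1$ on $Z$. The operators $U_j=J_j$, $j\ge1$, satisfy
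\[
I-\sum_{j\ge1}U_jU_j^*=I-Q_1=s^2-cs\,r .
\]
We need an isometry $U_0$, regular over $N_0$, with this range projection.

Use the product structure on the collar to double $M_0$, together with its bundle and $L^2$ inner product. The closed double $\widehat M$ contains $N_0$, and $r$ extends to its involution. After extension by zero, $s$ satisfies $s^2+(rs)^2=1$ on $\widehat M$. Let $\mathcal H$ be the space of odd $L^2$ sections on $\widehat M$, that is, those with $rv=-v$. Define $J:\mathcal H\to L^2(M;E)$ by $Jv=\sqrt2\,sv$. Then $J^*u=(1-r)(su)/\sqrt2$, and
\[
J^*Jv=(1-r)(s^2v)=v,\qquad JJ^*=s(1-r)s=s^2-cs\,r .
\]
Both $J$ and $J^*$ are continuous on smooth sections.

Take a nonnegative self-adjoint operator of Laplace type on $\widehat M$, and average it so that it commutes with $r$. Its odd eigensections restrict to a complete system of Dirichlet eigensections on $M_0$. By Weyl's law for the Dirichlet problem, their eigenvalues also satisfy \eqref{eq:weyl}. Matching eigenbases therefore gives a unitary map $\Lambda:L^2(Y;E_Y)\to\mathcal H$ that is an isomorphism on smooth sections. Take $U_0=J\Lambda$.
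\end{proof}

\begin{proof}[Proof of Prop.\ \ref{prop:model}]
Define $\Phi(A)_{ij}=U_i^*AU_j$. By Lemma \ref{lem:manifold} this is the block matrix of $A$ in an orthogonal decomposition of $L^2(M;E)$, so $\Phi$ takes composition to the matrix product.

A continuous linear map on smooth sections acts continuously in either variable of a smooth kernel. Hence for every $n$ there are $m$ and $C$ such that, for $b\in\fg$ and any $A$ with smooth kernel,
\begin{equation}\label{eq:kernels}
\|K_{U_i^*AU_j}\|_{C^n}\le C\|K_A\|_{C^m(N_i\times N_j)},\qquad
\|K_{U_ibU_j^*}\|_{C^n}\le C\|K_b\|_{C^m}.
\end{equation}
The constants do not depend on $i,j$, since every $U_j$ other than $U_0$ is a translate of $U_1$. The kernel of $U_ibU_j^*$ is supported in $N_i\times N_j$, where $1+\rho(x)+\rho(y)\asymp1+i+j$, and each point of $M$ lies in at most two of the $N_j$. So \eqref{eq:kernels} shows that
\[
\Phi:\Pres(M;E)\to\sK(\fg)
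\]
is an isomorphism, with inverse $y\mapsto\sum U_iy_{ij}U_j^*$. The estimates \eqref{eq:kernels} also hold for the $J_j$, and $1+|f(x)-f(y)|\asymp1+|i-j|$ on $\widetilde N_i\times\widetilde N_j$. So
\[
\Pper(\wY;\wE)\to\mathcal S(\Z;\fg),\qquad \wA\mapsto a,\qquad a_{i-j}=J_i^*\wA J_j,
\]
is an isomorphism too, with inverse $a\mapsto\sum J_ia_{i-j}J_j^*$.

Now consider $L(\wA)_{ij}=U_i^*\chi\wA\chi U_j-a_{i-j}$. By \eqref{eq:kernels} it decreases rapidly in $|i-j|$, with bounds given by seminorms of $\wA$. It vanishes once $i$ and $j$ both exceed some $j_0$ depending only on $\chi$. For the other entries $i+j\le|i-j|+2j_0$. Thus $L$ maps continuously into $\sK(\fg)$. In the direct sum decompositions of $\Pep(M;E)$ and $\sT(\fg)$, the map $\Phi$ is
\[
(\wA,R)\mapsto\bigl(a,\ L(\wA)+\Phi(R)\bigr).
\]
This is triangular with isomorphisms on the diagonal, so it is an isomorphism.

Finally, Lemma \ref{lem:cover} gives $J_0^*p^*=I$, and then \eqref{eq:A0} gives
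\[
A_0=J_0^*\wA\,p^*=\sum_jJ_0^*\wA J_j=\sum_ja_{-j}=\ev\Phi(A).\qedhere
\]
\end{proof}

\section{Toeplitz groups}\label{sec:homotopy}

For an m-algebra $B$, let $\iota:B\to\sT(B)$ be the homomorphism $b\mapsto\operatorname{diag}(b,b,\dots)$, so that $\ev\circ\,\iota=\mathrm{Id}$. We denote an algebra homomorphism and the induced map of groups by the same letter.

\begin{prop}[Deformation to the diagonal]\label{prop:homotopy}
The identity map of $G(\sT(\fg))$ is homotopic to $\iota\circ\ev$.
\end{prop}

The first lemma below constructs the homotopy in a matrix algebra over $\sT(\fg)$, and the second brings it back to $\sT(\fg)$. In both we use an elementary observation.
\begin{itemize}
\item[$(*)$] Let $z_{ij}(t)$ be continuous paths, each norm of which grows at most polynomially in $i+j$, uniformly in $t$. Then $\sum b_{ij}z_{ij}(t)$ is jointly continuous in $t$ and the rapidly decreasing family $(b_{ij})$.
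\end{itemize}
Indeed, the sum over $i+j>k$ is bounded by a constant times $k^{-1}$ times one of the norms \eqref{eq:norms}, so the series converges locally uniformly.

\begin{lemma}[Dilating the segment from $S$ to $1$]\label{lem:dilation}
For any m-algebra $B$ there is a homotopy $h_t:G(\sT(B))\to G(\sK(\sT(B)))$ with
\[
h_0(1+x)=1+e_{00}\,x,\qquad h_1(1+x)=1+e_{00}\,\iota(\ev x).
\]
\end{lemma}

\begin{proof}
For $0\le t\le1$ define elements of $\sT(\CC)$ by
\[
C_t=(1-t)S+t,\qquad D_t=\sqrt{t(1-t)}\,(S-1).
\]
In $C_t^*C_t+D_t^*D_t$ the multiples of $S+S^*$ cancel, leaving $(1-t)^2+t^2+2t(1-t)=1$. We now work with matrices over $\sT(\CC)$. Write $\Sigma$ and $e_{ij}$ for their shift and matrix units, and keep $S$ for the shift in the entries. The matrix
\[
V_t=e_{00}C_t+e_{10}D_t+\Sigma^2\Sigma^*=
\begin{pmatrix}
C_t&0&0&\cdots\\
D_t&0&0&\\
0&1&0&\\
0&0&1&\\
\vdots&&&\ddots
\end{pmatrix}\in\sT(\sT(\CC))
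\]
satisfies $V_t^*V_t=1$. By induction on $i$,
\[
V_t^i=w_i+\Sigma^{i+1}\Sigma^*,\qquad w_i=e_{00}C_t^i+\sum_{k=1}^ie_{k0}D_tC_t^{i-k}.
\]
Since $w_i\Sigma=0$, it follows that
\begin{equation}\label{eq:powers}
V_t^iV_t^{*j}=w_iw_j^*+\Sigma\,(\Sigma^i\Sigma^{*j})\,\Sigma^* .
\end{equation}
Each of the $i+1$ listed entries of $w_i$ is a polynomial in $S$ of degree at most $i$, whose coefficients have absolute sum at most $1$. Hence $\|w_iw_j^*\|_n\le(1+i+j)^{2n+2}$ in $\sK(\sT(\CC))$.

For $x=\sum b_{ij}S^iS^{*j}\in\sT(B)$, put
\begin{align*}
\delta_t(x)&=\sum b_{ij}\,w_iw_j^*\in\sK(\sT(B)),\\
\omega(x)&=\sum b_{ij}\,\Sigma(\Sigma^i\Sigma^{*j})\Sigma^*\in\sT(\sT(B)).
\end{align*}
Both are continuous in $(t,x)$ by $(*)$, and $\delta_t(x)+\omega(x)=\sum b_{ij}V_t^iV_t^{*j}$ by \eqref{eq:powers}. The rule for multiplying the monomials $S^iS^{*j}$ uses only the relation $S^*S=1$. As $V_t^*V_t=\Sigma^*\Sigma=1$, both $\delta_t+\omega$ and $\omega$ are homomorphisms. For $1+x\in G(\sT(B))$ we may therefore define
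\begin{align*}
h_t(1+x)&=\bigl(1+\delta_t(x)+\omega(x)\bigr)\bigl(1+\omega(x)\bigr)^{-1}\\
&=1+\delta_t(x)\bigl(1+\omega(x)\bigr)^{-1}.
\end{align*}
The first line shows that this is invertible and jointly continuous. The second shows that it is congruent to $1$ modulo the ideal $\sK(\sT(B))$, and hence so is its inverse.

At $t=0$ we have $w_i=e_{00}S^i$, so $\delta_0(x)=e_{00}\,x$. At $t=1$ we have $w_i=e_{00}$, so $\delta_1(x)=e_{00}\,\iota(\ev x)$. In both cases $\delta_t(x)\omega(x)=0$, because $e_{00}\Sigma=0$. Thus $h_t(1+x)=1+\delta_t(x)$ for $t=0,1$.
\end{proof}

The next lemma is the familiar stability of rapidly decreasing matrices, cf.\ \cite{Cun97} and \cite[Statement 1.1]{Lak}. We include the usual proof by successive rotations.

\begin{lemma}[Stability]\label{lem:stable}
There are a continuous homomorphism $\mu:\sK(\sT(\fg))\to\sT(\fg)$ and a jointly continuous family of endomorphisms $\psi_t$ of $\sT(\fg)$ such that $\psi_0(x)=x$ and $\psi_1(x)=\mu(e_{00}\,x)$.
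\end{lemma}

\begin{proof}
We first construct such maps with $\fg$ in place of $\sT(\fg)$, identifying $\fg$ with $\sK(\CC)$ by \eqref{eq:g}. The function $\nu(k,i)=(k+i+1)^2+k$ is an injection $\N^2\to\N$ of polynomial growth. Hence
\[
\mu(e_{kl}\otimes e_{ij})=e_{\nu(k,i),\nu(l,j)}
\]
defines a continuous homomorphism $\sK(\fg)\to\fg$.

Choose continuous functions $\alpha_i$ on $[0,1]$, equal to $0$ for $t\le1/(i+2)$ and to $\pi/2$ for $t\ge1/(i+1)$. In the standard basis of $\ell^2(\N)$, put
\[
v_i(t)=\cos\alpha_i(t)\,e_i+\sin\alpha_i(t)\,e_{(i+1)^2}.
\]
These unit vectors are orthogonal. Indeed, for $i<j$ the inner product of $v_i$ and $v_j$ is either $0$ or $\sin\alpha_i\cos\alpha_j$. If $\sin\alpha_i\neq0$, then $t>1/(i+2)\ge1/(j+1)$, and so $\cos\alpha_j=0$. Thus $\psi_t(e_{ij})=v_i(t)v_j(t)^*$ defines endomorphisms of $\fg$. They satisfy $\|\psi_t(b)\|_n\le4\cdot3^n\|b\|_{2n}$ and are jointly continuous by $(*)$. By construction $\psi_0(b)=b$ and $\psi_1(b)=\mu(e_{00}\otimes b)$.

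Interchanging the two pairs of indices identifies $\sK(\sT(\fg))$ with $\sT(\sK(\fg))$. Now apply $\mu$ and $\psi_t$ to each coefficient in the monomial expansion. Joint continuity persists because the bound on $\psi_t$ is uniform in $t$.
\end{proof}

\begin{proof}[Proof of Prop.\ \ref{prop:homotopy}]
The two lemmas give homotopies of self-maps of $G(\sT(\fg))$:
\[
\mathrm{Id}\ \simeq\ \psi_1=\mu\circ h_0\ \simeq\ \mu\circ h_1=\psi_1\circ\iota\circ\ev\ \simeq\ \iota\circ\ev.\qedhere
\]
\end{proof}

\begin{remark}[Comparison with Cuntz's homotopy]
The idea of deforming an isometry in $\sT(\sT(\CC))$, while keeping it fixed modulo $\sK(\sT(\CC))$, is due to Cuntz. He connects each of $V_0$ and $V_1$ to a third isometry by a path of unitaries; see \cite{Cun84} and \cite[\S8]{Cun05}. Our $V_t$ connects them directly. It is the isometric dilation of the contraction $C_t$, in the matrix form going back to Sch\"affer \cite{Sch}. The same matrix with a scalar in the corner occurs in \cite[\S3]{Lak}.
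\end{remark}

\section{Homotopy equivalence theorem}\label{sec:main}

For the numerical part of the theorem we recall a classical fact about closed manifolds, which follows from Bott periodicity \cite[Proposition 3]{MR}: the group $\mathcal G$ is path connected, with $\pi_{2k}(\mathcal G)=0$ and $\pi_{2k-1}(\mathcal G)\cong\Z$ for $k\ge1$.

\begin{thm}[Evaluation is a homotopy equivalence]\label{thm:main}
The map $\varepsilon:\mathcal E\to\mathcal G$, $I+A\mapsto I+A_0$, is a homotopy equivalence. A homotopy inverse is the continuous group homomorphism
\[
\sigma(I+b)=I+\sum_{j\ge0}U_j\,b\,U_j^*,
\]
and $\varepsilon\circ\sigma=\mathrm{Id}$. Consequently $\mathcal E$ is path connected but not weakly contractible, and
\[
\pi_{2k}(\mathcal E)=0,\qquad\pi_{2k-1}(\mathcal E)\cong\Z,\qquad k\ge1 .
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:model}, $\Phi$ is an isomorphism of topological groups $\mathcal E\to G(\sT(\fg))$. It turns $\varepsilon$ into $\ev$ and $\sigma$ into $\iota$. We have $\ev\circ\,\iota=\mathrm{Id}$, and $\iota\circ\ev\simeq\mathrm{Id}$ by Proposition \ref{prop:homotopy}. The homotopy groups of $\mathcal E$ are therefore those of $\mathcal G$.
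\end{proof}

The weak contractibility in \cite[Corollary 5.8]{Tay} improves in the same way.

\begin{cor}[Contractibility of the based group]\label{cor:based}
The group $G_{\mathrm{ep},*}^{-\infty}(M;E)=\ker\varepsilon$ is contractible.
\end{cor}

\begin{proof}
Let $H_t$ be a homotopy from the identity of $\mathcal E$ to $\sigma\circ\varepsilon$. For $g\in\ker\varepsilon$, the element $H_t(g)\,\sigma(\varepsilon(H_t(g)))^{-1}$ lies in $\ker\varepsilon$ and is continuous in $(t,g)$. It equals $g$ at $t=0$ and $I$ at $t=1$.
\end{proof}

\appendix

\section{The monomial expansion}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:monomial}]
We have $S^iS^{*j}=\sum_{m\ge0}e_{i+m,j+m}$. So the entrywise identity $x=\sum b_{ij}S^iS^{*j}$ is equivalent to $b_{ij}=x_{ij}-x_{i-1,j-1}$, where entries with a negative index are zero.

Suppose that $x_{ij}=a_{i-j}+y_{ij}$. Then $b_{ij}=y_{ij}-y_{i-1,j-1}$ when $i,j\ge1$. Otherwise $b_{ij}=a_{i-j}+y_{ij}$ and $|i-j|=i+j$. Hence $(b_{ij})$ is rapidly decreasing and depends continuously on $(a,y)$. Conversely, a rapidly decreasing family $(b_{ij})$ gives
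\[
a_m=\sum_{i-j=m}b_{ij},\qquad y_{ij}=-\sum_{m\ge1}b_{i+m,j+m}.
\]
Both $\sum_m(1+|m|)^n\|a_m\|_n$ and $\|y\|_n$ are at most $\sum(1+i+j)^{n+1}\|b_{ij}\|_n$. This proves the first assertion and the formula for $\ev$.

Every row and column of $S^iS^{*j}$ has at most one nonzero entry. So the matrix product of two expansions converges absolutely in each entry, and can be computed term by term from
\[
S^iS^{*j}\,S^kS^{*l}=S^{i+k-m}S^{*(j+l-m)},\qquad m=\min(j,k).
\]
The degree $i+j$ is subadditive under this product, so the norms \eqref{eq:norms} are submultiplicative. The difference $i-j$ is additive, so $x\mapsto a$ is a continuous homomorphism to $\mathcal S(\Z;B)$ with the convolution product. Its kernel $\sK(B)$ is thus a closed ideal. Composing it with the homomorphism $a\mapsto\sum a_m$ gives $\ev$.
\end{proof}

\end{document}
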